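# A linear-algebra proof of the Chan–Martin theorem on quantum isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Martin proved that corresponding graphs in two exactly triply regular association schemes with the same Delta–Wye parameters are quantum isomorphic. Their proof rests on the Mančinska–Roberson theorem on planar homomorphism counts and on Epifanov's reduction theorem for plane graphs. We give a short proof that uses neither. The entries of the quantum permutation matrix are projections onto spans of vectors with an explicit Gram matrix. We also deduce, by a direct check, that Hadamard graphs of the same order are quantum isomorphic.

## 1. The theorem and its known proofs

A *quantum permutation matrix* indexed by finite sets $X$ and $Y$ is an array $U=(u_{ab})_{a\in X,\,b\in Y}$ of orthogonal projections on a nonzero Hilbert space in which every row and every column sums to the identity. Graphs $G$ on $X$ and $G'$ on $Y$ are *quantum isomorphic* if $A_GU=UA_{G'}$ for some such $U$ [1, 12]. As in [4, 12], the Hilbert space may be infinite-dimensional.

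A *symmetric association scheme* on a finite nonempty set $X$ consists of nonzero symmetric $01$-matrices $A_0=I,A_1,\dots,A_d$ that sum to the all-ones matrix $J$ and whose real span is closed under multiplication. This span has a second basis of symmetric matrices $E_0=J/|X|,E_1,\dots,E_d$, with $E_rE_s=\delta_{rs}E_r$ and $\sum_rE_r=I$.

For symmetric matrices $L,M,N$, define the *Delta* and the *Wye*
$$
\begin{aligned}
\Delta(L,M,N)(x,y,z)&=L(x,z)\,M(x,y)\,N(y,z),\\
W(L,M,N)(x,y,z)&=\sum_w L(x,w)\,M(y,w)\,N(z,w).
\end{aligned}
$$
Put $\Delta_{ijk}=\Delta(A_i,A_j,A_k)$ and $W_{rst}=W(E_r,E_s,E_t)$. The $\Delta_{ijk}$ have disjoint supports. The $W_{rst}$ are pairwise orthogonal, because $E_rE_{r'}=0$ for $r\ne r'$. So the nonzero members of each family are linearly independent.

The scheme is *exactly triply regular* if the two families span the same space. In that case
$$
\Delta_{ijk}=\sum_{r,s,t}\sigma^{ijk}_{rst}\,W_{rst} \tag{1}
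$$
for a unique invertible matrix $\sigma$, with rows indexed by the nonzero $\Delta_{ijk}$ and columns by the nonzero $W_{rst}$. Two such schemes *have the same Delta–Wye parameters* if their bases can be ordered so that they have the same matrix $\sigma$.

These are the definitions of [4]. There the index sets are written $p_{ij}^k>0$ and $q_{rs}^t>0$, which agrees with ours since $\|W_{rst}\|^2=q_{rs}^t\operatorname{tr}(E_t)/|X|$. Listing $I$ and $J/|X|$ first loses nothing, because the index sets identify them. The index of $J/|X|$ is the only $t$ with $W_{rst}=0$ for all $r\neq s$, and likewise for $I$ and the $\Delta_{ijk}$.

**Theorem 1 (Chan–Martin [4]).** *Let $(A_i)$ on $X$ and $(A_i')$ on $Y$ be exactly triply regular symmetric association schemes with the same Delta–Wye parameters. Then there is a quantum permutation matrix $U$ with $A_iU=UA_i'$ for all $i$. In particular, for every $T\subseteq\{1,\dots,d\}$, the graphs with adjacency matrices $\sum_{i\in T}A_i$ and $\sum_{i\in T}A_i'$ are quantum isomorphic.*

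The last sentence is the statement in [4].

**Previous proofs.** Chan and Martin show that the two graphs receive equally many homomorphisms from every planar graph. They do this by following the six kinds of move in Epifanov's theorem [5], a method Jaeger [7] used for spin models. They then apply the theorem of Mančinska and Roberson [12] that equal planar homomorphism counts imply quantum isomorphism.

That theorem was proved using compact quantum groups; see [3, 15] for extensions. The most elementary proof I know is by Kar, Roberson, Seppelt and Zeman [10]. It passes from classes of bilabelled planar graphs to algebra isomorphisms, then to completely positive maps, then to certificates for the NPA hierarchy. Finally it invokes the convergence of that hierarchy. Together, [4], [5] and [10] form the simplest previous proof of Theorem 1 that I know.

For Hadamard graphs, Gromada [6] gave an independent proof using diagrammatic categories and quantum groups. That approach is developed further in [2].

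**What is new.** We construct $U$ directly from (1). The proof uses no planar graphs, homomorphism counts, quantum groups, completely positive maps or compactness arguments. It needs only finite-dimensional linear algebra and orthogonal projections in a Hilbert space. Two observations keep it short.

- We work in the direct sum of the two schemes, so no isomorphism between operator algebras has to be constructed.
- The resulting Gram matrices are exactly compatible with one another. Each space embeds in the next, and only relations at the beginning of a word need checking.

**Borrowed ideas.** The operators in Step 1 below are those of spin models [9, 7]. The induction there is the classical one for Hecke algebras [8]. Liu [11] uses relations of the form (2) to evaluate diagrams in planar algebras. The Gram matrix in Step 2 plays the role of the Choi matrix in [10]. Defining operators as projections onto spans of Gram vectors follows Navascués, Pironio and Acín [13].

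## 2. Putting the two schemes side by side

Let $X$ and $Y$ be disjoint finite nonempty sets, and put $Z_n=X^n\sqcup Y^n$. We write tuples as words. The set $Z_0$ has two points, one empty word for each alphabet. Let $\mathcal M_n$ be the algebra of real block-diagonal matrices $T=T_X\oplus T_Y$ indexed by $Z_n$.

Constructions on these matrices are performed in each block separately. Thus $J\in\mathcal M_1$ means $J_X\oplus J_Y$, and $M\otimes T$ means $(M_X\otimes T_X)\oplus(M_Y\otimes T_Y)$. Deltas and Wyes of elements of $\mathcal M_1$ are functions on $Z_3$.

**Theorem 2.** *Let $\mathcal A\subseteq\mathcal M_1$ be a linear space of symmetric matrices with the following properties.*

**(a)** *$\mathcal A$ contains $I$ and $J$, and is closed under the matrix product and the entrywise product $\circ$. Each $M\in\mathcal A$ has constant diagonal, with the same constant in both blocks.*

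**(b)** *The Deltas and the Wyes of elements of $\mathcal A$ span the same space of functions on $Z_3$.*

*Then there is a quantum permutation matrix $U$ with $M_XU=UM_Y$ for all $M\in\mathcal A$.*

**Proof of Theorem 1 from Theorem 2.** Now write $A_i$ and $E_r$ for the direct sums $A_i\oplus A_i'$ and $E_r\oplus E_r'$. By hypothesis, (1) holds on all of $Z_3$, and the $\Delta_{ijk}$ and $W_{rst}$ omitted from it vanish on both blocks. Since $\sigma$ is invertible, the $\Delta_{ijk}$ and the $W_{rst}$ span the same space of functions on $Z_3$.

In a block with $v$ points,
$$
\sum_{i,k}\sum_z\Delta_{ijk}(x,y,z)=vA_j(x,y),\qquad
\sum_zW_{rst}(x,y,z)=\delta_{t0}\,\delta_{rs}\,E_r(x,y).
$$
So (1) gives $vA_j=\sum_rc_{jr}E_r$ in each block, with coefficients $c_{jr}$ that depend only on $\sigma$. Taking $j=0$ shows that $v=c_{00}$ in both blocks. Hence each $A_j$ lies in the span of the $E_r$. By counting dimensions,
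$$
\mathcal A:=\operatorname{span}\{A_j\}=\operatorname{span}\{E_r\}.
$$
The second description gives closure under matrix products, and the first gives the rest of (a). Property (b) follows by trilinearity. Now apply Theorem 2. ∎

## 3. Proof of Theorem 2

The row sums of $M\in\mathcal A$ are the diagonal entries of $MJ\in\mathcal A$, so they are all equal. Taking $M=J$ gives $|X|=|Y|$.

### Step 1. Algebras closed under partial trace

Fix $n\geq1$. For $M\in\mathcal A$, define elements of $\mathcal M_n$ by
$$
\begin{aligned}
S_k(M)&=I^{\otimes(k-1)}\otimes M\otimes I^{\otimes(n-k)} &&(1\le k\le n),\\
D_k(M)&=\operatorname{diag}\big(M(z_k,z_{k+1})\big)_{z\in Z_n} &&(1\le k<n).
\end{aligned}
$$
Put $B_{2k-1}=S_k(\mathcal A)$ and $B_{2k}=D_k(\mathcal A)$. By (a), each $B_i$ is an algebra of symmetric matrices containing $I$. Let $\mathcal H_n$ be the algebra generated by $B_1,\dots,B_{2n-1}$, and let $\mathcal H_0=\mathbb RI\subseteq\mathcal M_0$. Each $\mathcal H_n$ is closed under transposition.

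Define $P:\mathcal M_n\to\mathcal M_n$ and the partial trace $\tau:\mathcal M_n\to\mathcal M_{n-1}$ by
$$
(PT)(az,a'z')=\delta_{aa'}\,T(az,a'z'),\qquad (\tau T)(z,z')=\sum_aT(az,az').
$$
Here $a,a'$ are letters and $z,z'$ are words of length $n-1$, all over the same alphabet.

**Lemma 3.** *For $n\ge1$,*
$$
I\otimes\mathcal H_{n-1}\subseteq\mathcal H_n,\qquad P(\mathcal H_n)\subseteq\mathcal H_n,\qquad \tau(\mathcal H_n)\subseteq\mathcal H_{n-1}.
$$

*Proof.* A product of subspaces will mean the span of the products of their elements. If $|i-j|\ge2$, then $B_i$ and $B_j$ commute elementwise: either both are diagonal, or they involve disjoint coordinates. For neighbours we have
$$
B_iB_{i+1}B_i=B_{i+1}B_iB_{i+1}. \tag{2}
$$
To see this, let $D=D_k$ and let $S$ be $S_k$ or $S_{k+1}$. An entry of $D(L)S(M)D(N)$ or of $S(L)D(N)S(M)$ vanishes unless its row and column words agree outside the coordinate on which $S$ acts. Suppose they do agree there. Let that coordinate be $x$ in the row and $y$ in the column, and let $z$ be the other coordinate read by $D$. The two entries are then $\Delta(L,M,N)(x,y,z)$ and $W(L,M,N)(x,y,z)$. So (2) follows from (b).

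Let $C_i$ be the algebra generated by $B_i,\dots,B_{2n-1}$, with $C_i=\mathbb RI$ for $i\ge2n$. Then $C_1=\mathcal H_n$ and $C_3=I\otimes\mathcal H_{n-1}$, which gives the first inclusion. We claim that
$$
C_i=C_{i+1}B_iC_{i+1}\qquad(1\le i\le 2n-1). \tag{3}
$$
This is clear for $i=2n-1$. If it holds for $i+1$, then commutation and (2) give
$$
B_iC_{i+1}B_i=C_{i+2}\,B_iB_{i+1}B_i\,C_{i+2}=C_{i+2}\,B_{i+1}B_iB_{i+1}\,C_{i+2}\subseteq C_{i+1}B_iC_{i+1}.
$$
So the right side of (3) is closed under multiplication. It contains $B_i$ and $C_{i+1}$, and (3) follows.

Elements $c,c'\in C_2$ are block diagonal with respect to the first letter. Hence
$$
P\big(c\,S_1(M)\,c'\big)=c\,P(S_1(M))\,c'=\alpha\,cc',
$$
where $\alpha$ is the diagonal entry of $M$. By (3), $P(\mathcal H_n)\subseteq C_2\subseteq\mathcal H_n$.

Since $\tau=\tau P$, it remains to show that $\tau(C_2)\subseteq\mathcal H_{n-1}$. For $n=1$, we have $C_2=\mathbb RI$ and $\tau(I)=|X|\,I$. For $n\ge2$, (3) shows that $C_2$ is spanned by the matrices $(I\otimes h)D_1(M)(I\otimes h')$ with $h,h'\in\mathcal H_{n-1}$. The partial trace of such a matrix is $\beta\,hh'$, where $\beta$ is the row sum of $M$. ∎

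### Step 2. A Gram matrix

For the rest of this section, $a,a'$ are letters of $X$ and $b,b'$ are letters of $Y$. Likewise $x,x'$ are words over $X$ and $y,y'$ are words over $Y$.

**Lemma 4.** *For each $n\geq0$ there is a Euclidean space $V_n$, spanned by vectors $\xi(x,y)$ with $(x,y)\in X^n\times Y^n$, such that $V_0\neq0$ and the following hold for all words of length $n$ and all letters:*
$$
\sum_{x'}h(x,x')\,\xi(x',y)=\sum_{y'}\xi(x,y')\,h(y',y)\qquad(h\in\mathcal H_n), \tag{4}
$$
$$
(\delta_{aa'}-\delta_{bb'})\,\big\langle\xi(ax,by),\,\xi(a'x',b'y')\big\rangle=0, \tag{5}
$$
$$
\sum_a\big\langle\xi(ax,by),\,\xi(ax',by')\big\rangle=\big\langle\xi(x,y),\,\xi(x',y')\big\rangle. \tag{6}
$$

*Proof.* Give $\mathcal M_n$ the inner product $\langle T,T'\rangle=\operatorname{tr}(T^{\mathsf T}T')$, for which the matrix units $e_{xx'}$ and $e_{yy'}$ are orthonormal. Let $\Pi_n$ be the orthogonal projection onto $\mathcal H_n$. Define a matrix indexed by $X^n\times Y^n$:
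$$
\Gamma_n\big((x,y),(x',y')\big)=\langle\Pi_ne_{xx'},\,e_{yy'}\rangle .
$$
Equivalently, using ordinary Kronecker products,
$$
\Gamma_n=\sum_ff_X\otimes f_Y,
$$
where $f$ runs over any orthonormal basis of $\mathcal H_n$. The transposes $f^{\mathsf T}$ form another such basis, so $\Gamma_n$ is symmetric. For $n=0$ we can take the single basis element $I/\sqrt2$, so $\Gamma_0=(1/2)$.

Suppose a linear map $\Lambda:\mathcal M_m\to\mathcal M_n$ satisfies $\Lambda(\mathcal H_m)\subseteq\mathcal H_n$, and its adjoint satisfies $\Lambda^*(\mathcal H_n)\subseteq\mathcal H_m$. Then $\Lambda$ maps $\mathcal H_m^\perp$ into $\mathcal H_n^\perp$, so $\Pi_n\Lambda=\Lambda\Pi_m$. Therefore
$$
\langle\Pi_n\Lambda e_{xx'},\,e_{yy'}\rangle=\langle\Pi_me_{xx'},\,\Lambda^*e_{yy'}\rangle
\qquad(x,x'\in X^m,\ y,y'\in Y^n). \tag{7}
$$
We apply this to three maps.

First, for $h\in\mathcal H_n$, take $\Lambda(T)=h^{\mathsf T}T$, whose adjoint is $T\mapsto hT$. Then (7) reads
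$$
(h_X\otimes I)\,\Gamma_n=(I\otimes h_Y^{\mathsf T})\,\Gamma_n. \tag{8}
$$
Using (8) with $h=f$, we get
$$
\Gamma_n^3=\Gamma_n\sum_f(I\otimes f_Y)(f_X\otimes I)\,\Gamma_n
=\Gamma_n\Big(I\otimes\sum_ff_Yf_Y^{\mathsf T}\Big)\Gamma_n .
$$
The right side is positive semidefinite. Since $\Gamma_n$ is symmetric, $\Gamma_n$ is positive semidefinite too.

Choose vectors $\xi(x,y)$ with Gram matrix $\Gamma_n$, and let $V_n$ be their span. Then $V_0\ne0$. By (8), the two sides of (4) have the same inner product with every spanning vector of $V_n$, so (4) holds.

Second, take $\Lambda=P=P^*$ on $\mathcal M_{n+1}$, as Lemma 3 permits. It multiplies $e_{ax,a'x'}$ by $\delta_{aa'}$ and $e_{by,b'y'}$ by $\delta_{bb'}$. So (7) gives (5).

Third, take $\Lambda(T)=I\otimes T$ from $\mathcal M_n$ to $\mathcal M_{n+1}$. Its adjoint is $\tau$, so Lemma 3 permits this too. We have $I\otimes e_{xx'}=\sum_ae_{ax,ax'}$ and $\tau(e_{by,by'})=e_{yy'}$. So (7) gives (6). ∎

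### Step 3. The projections

Taking $h=S_1(M)\in\mathcal H_{n+1}$ in (4) gives
$$
\sum_{a'}M(a,a')\,\xi(a'x,by)=\sum_{b'}\xi(ax,b'y)\,M(b',b)\qquad(M\in\mathcal A). \tag{9}
$$
For $M=J$, the left side does not depend on $a$ and the right side does not depend on $b$. Their common value is therefore a vector of $V_{n+1}$ that depends only on $(x,y)$. By (5) and (6), these vectors have the same Gram matrix as the $\xi(x,y)$. So we may identify $V_n$ isometrically with a subspace of $V_{n+1}$ in such a way that
$$
\xi(x,y)=\sum_{a'}\xi(a'x,by)=\sum_{b'}\xi(ax,b'y)\qquad\text{for all }a,b. \tag{10}
$$
Let $V\neq0$ be the completion of the union of $V_0\subseteq V_1\subseteq\cdots$.

Taking $h=D_1(I)\in\mathcal H_{n+2}$ in (4) gives $\delta_{a'a}\,\xi(a'ax,bby)=\xi(a'ax,bby)$. Hence, by (10),
$$
\xi(ax,by)=\sum_{a'}\xi(a'ax,bby)=\xi(aax,bby). \tag{11}
$$

Let $V^{ab}$ be the closed span of the vectors $\xi(ax,by)$, over all $x,y$ of any common length. Let $u_{ab}$ be the orthogonal projection onto $V^{ab}$.

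By (11), words can be lengthened without changing the vector or the first letters. So (5) also applies to two vectors indexed by words of different lengths. It shows that $V^{ab}\perp V^{a'b}$ for $a\ne a'$, and $V^{ab}\perp V^{ab'}$ for $b\ne b'$. Applying $u_{ab}$ to (10) now gives
$$
u_{ab}\,\xi(x,y)=\xi(ax,by).
$$
The vectors $\xi(x,y)$ span a dense subspace of $V$. Therefore (10) says that every row and column of $U=(u_{ab})$ sums to the identity, and (9) says that $M_XU=UM_Y$. Complexifying $V$ gives the same relations on a complex Hilbert space. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Hadamard graphs

Let $H$ be an $m\times m$ matrix with entries $\pm1$ and $HH^{\mathsf T}=mI$. Its *Hadamard graph* is bipartite, with sides $\{r_i^{\pm}\}$ and $\{c_j^{\pm}\}$. The vertices $r_i^{\varepsilon}$ and $c_j^{\eta}$ are adjacent when $\varepsilon\eta H_{ij}=1$.

Chan and Martin derive the following corollary using Nomura's computation of triple intersection numbers [14]. The hypotheses of Theorem 2 can be checked without that computation.

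**Corollary 5 ([4, 6]).** *Any two Hadamard graphs on $4m$ vertices are quantum isomorphic.*

*Proof.* For each of the two graphs, define symmetric matrices as follows.

- $R$ is the permutation matrix that reverses the sign of every vertex.
- $J_0$ and $J_1$ are the $01$-matrices of the relations "same side" and "opposite sides". Their subscripts are read modulo 2.
- $F(r_i^\varepsilon,c_j^\eta)=\varepsilon\eta H_{ij}$, and $F$ vanishes on pairs from the same side.

The adjacency matrix is $(J_1+F)/2$. Use the same letters for the direct sums over the two graphs, and let $\mathcal A=\operatorname{span}\{I,R,J_0,J_1,F\}$. Every identity below holds in both blocks.

*Property (a).* The space $\mathcal A$ is also spanned by the $01$-matrices $I$, $R$, $J_0-I-R$ and $(J_1\pm F)/2$, which sum to $J$. So it is closed under $\circ$, and its elements have constant diagonal. It is closed under matrix products because
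$$
R^2=I,\quad RJ_i=J_i,\quad RF=-F,\quad J_iJ_j=2mJ_{i+j},\quad J_iF=0,\quad F^2=2m(I-R).
$$

*Property (b).* Call a function a *path* if, up to a permutation of the variables, it equals $M(x,y)N(y,z)$ with $M,N\in\mathcal A$. This function is both $\Delta(J,M,N)$ and $W(M,I,N)$. The families of Deltas and of Wyes are invariant under permuting variables. So it suffices to show that every Delta and every Wye with labels in $\{I,R,J_0,J_1,F\}$ is a path, possibly zero.

We have $\Delta(F,F,F)=0$, since two of any three vertices lie on the same side. We have $W(F,F,F)=0$, since reversing the sign of $w$ negates the summand.

In every other case some label is $T\in\{I,R\}$ or is $J_i$, and permuting the variables moves that label to any position. Each of the five labels $M$ is supported within $J_{p(M)}$ for some $p(M)\in\mathbb Z/2$. The four remaining cases are
$$
\begin{aligned}
\Delta(M,T,N)&=T(x,y)\,\big((TM)\circ N\big)(y,z),\\
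W(M,T,N)&=(MT)(x,y)\,(TN)(y,z),\\
\Delta(J_i,M,N)&=\delta_{i,\,p(M)+p(N)}\,M(x,y)\,N(y,z),\\
W(J_i,M,N)&=J_{i+p(M)}(x,y)\,(MN)(y,z).
\end{aligned}
$$
All four are paths. So Theorem 2 applies, and taking $M=(J_1+F)/2$ finishes the proof. ∎

## References

1. A. Atserias, L. Mančinska, D. E. Roberson, R. Šámal, S. Severini and A. Varvitsiotis, *Quantum and non-signalling graph isomorphisms*, J. Combin. Theory Ser. B 136 (2019), 289–328.
2. M. Brannan, D. Gromada, R. Hernández Palomares and N. Priebe, *Complex Hadamard matrices – quantum symmetries, equivalence and non-local games*, arXiv:2608.14858.
3. J.-Y. Cai and B. Young, *Planar #CSP equality corresponds to quantum isomorphism – a Holant viewpoint*, arXiv:2212.03335.
4. A. Chan and W. J. Martin, *Quantum isomorphism of graphs from association schemes*, arXiv:2209.04581.
5. G. V. Epifanov, *Reduction of a plane graph to an edge by a star-triangle transformation*, Soviet Math. Dokl. 7 (1966), 13–17.
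6. D. Gromada, *Quantum symmetries of Hadamard matrices*, arXiv:2210.02047.
7. F. Jaeger, *On spin models, triply regular association schemes, and duality*, J. Algebraic Combin. 4 (1995), 103–144.
8. V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.
9. V. F. R. Jones, *On knot invariants related to some statistical mechanical models*, Pacific J. Math. 137 (1989), 311–334.
10. P. N. Kar, D. E. Roberson, T. Seppelt and P. Zeman, *NPA hierarchy for quantum isomorphism and homomorphism indistinguishability*, Quantum 10 (2026), 1989; arXiv:2407.10635.
11. Z. Liu, *Yang–Baxter relation planar algebras*, arXiv:1507.06030.
12. L. Mančinska and D. E. Roberson, *Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs*, Proc. FOCS 2020, 661–672; arXiv:1910.06958.
13. M. Navascués, S. Pironio and A. Acín, *A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations*, New J. Phys. 10 (2008), 073013.
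14. K. Nomura, *Spin models constructed from Hadamard matrices*, J. Combin. Theory Ser. A 68 (1994), 251–261.
15. T. Seppelt and G. L. Spitzer, *Homomorphism indistinguishability relations induced by quantum groups*, arXiv:2505.07922.
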